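\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[centering,textwidth=6.5in,textheight=9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short derivation of twist coefficients]
{A Short Derivation of the First Two Twist Coefficients of Period-Two Billiard Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

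\begin{abstract}
Jin and Zhang used computer algebra to express the first two twist coefficients of an
elliptic billiard orbit of period two, lying on an axis of symmetry, in terms of the
geometry of the table. We prove their formulas by hand, for symmetric and asymmetric
tables at once, without expanding the billiard map. The second coefficient turns out to
be a sum of one term for each reflection and a quadratic form in at most two variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a smooth symplectic map of the plane, defined near a fixed point $P$, and
suppose that $P$ is elliptic: the eigenvalues $\lambda,\bar\lambda$ of $D_Pf$ are not
real. In the absence of resonances of order at most $2N+2$, there are symplectic
coordinates centered at $P$ in which $f$, up to an error $O(r^{2N+2})$, turns the circle
of radius $r$ counterclockwise through the angle
\begin{align}
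\Theta(r^2)=\theta+\tau_1r^2+\dots+\tau_Nr^{2N}. \label{BNF}
\end{align}
This is the Birkhoff Normal Form. The numbers $\tau_k=\tau_k(f,P)$ are the twist
coefficients, and they are invariant under symplectic conjugacy \cite{SiMo}. By Moser's
theorem \cite{Mos73}, a single nonzero twist coefficient makes $P$ nonlinearly stable.

For billiard orbits of period two, the coefficient $\tau_1$ was studied by Dias Carneiro,
Kamphorst and Pinto-de-Carvalho \cite{DKP03}, and was written in terms of the geometry of
the table in \cite{KP05}. See \cite{VZ} for Minkowski billiards. Jin and Zhang \cite{JZ}
found $\tau_2$ when the orbit lies on an axis of symmetry. They take the Taylor polynomial
of degree five of the billiard map through the normalizing transformations with the help
of Mathematica. For asymmetric tables they then make an ansatz with five unknown
polynomials, determine these by interpolation, and verify the outcome. We know of no other
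derivation of their formulas for $\tau_2$. The purpose of this paper is to give one that
can be checked by hand.

Let $L>0$, and let $a,b$ be smooth even functions that vanish at $0$ and have nonzero
second derivatives there. We consider the billiard between the arcs
$\gamma_0=\{(a(t),t)\}$ and $\gamma_1=\{(L-b(t),t)\}$, where $|t|$ is small. Let $s$ be
the counterclockwise arc length on each arc, measured from its vertex. Let $\vartheta$ be
the angle from the positive tangent to the outgoing ray, and let $u=-\cos\vartheta$. The
billiard map $F$ preserves $ds\wedge du$. The segment joining the vertices carries a
periodic orbit $\cO_2=\{P,F(P)\}$, with $P$ based on $\gamma_0$. We write $R_j$, $R_j''$,
$R_j^{(4)}$ for the values at $s=0$ of the radius of curvature $R_j(s)$ of $\gamma_j$ and
of its derivatives. The radius is positive for a focusing arc.

\subsection{Symmetric billiards}
Suppose that $a=b$, and drop the index $j$. The half-turn about the center of the table
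identifies the two arcs and makes $P$ a fixed point of $F$. It is elliptic when
$0<L/R<2$, and then $\operatorname{Re}\lambda=L/R-1$. In this range the nonresonance
assumptions are
\begin{enumerate}
\item[(A1)] $\lambda^4\neq1$, that is, $L/R\neq1$;
\item[(A2)] $\lambda^6\neq1$, that is, $L/R\notin\{\frac12,\frac32\}$.
\end{enumerate}

\begin{thm}[Jin--Zhang]\label{thm.sym}
Under (A1),
\begin{align}
\tau_1(F,P)=\frac1{8R}-\frac{LR''}{8(2R-L)}. \label{tau1.sym}
\end{align}
Under (A1) and (A2),
\begin{align}
\tau_2(F,P)={}&\frac{3(7R^2-8RL+2L^2)}{256R^2(R-L)\sqrt{L(2R-L)}}
-\frac{L^{1/2}(27R^2-40RL+10L^2)}{384R(R-L)(2R-L)^{3/2}}R''\nonumber\\
&+\frac{L^{3/2}(31R^2-36RL+6L^2)}{768(R-L)(2R-L)^{5/2}}(R'')^2
-\frac{L^{3/2}R}{192(2R-L)^{3/2}}R^{(4)}. \label{tau2.sym}
\end{align}
\end{thm}

\subsection{Asymmetric billiards}
For arbitrary $a$ and $b$ we use the abbreviations
\begin{gather*}
d_j=R_j-L,\qquad K=d_0+d_1,\qquad D=R_0+R_1-L,\qquad \Pi=R_0R_1=d_0d_1+LD,\\
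\Delta=Ld_0d_1D,\qquad \Gamma=2d_0d_1-\Pi=\Pi-2LD.
\end{gather*}
The fixed point $P$ of $F^2$ is elliptic when $0<d_0d_1/\Pi<1$, and then
$\operatorname{Re}\lambda=\Gamma/\Pi$. In this range the nonresonance assumptions are
\begin{enumerate}
\item[(B1)] $\lambda^4\neq1$, that is, $d_0d_1/\Pi\neq\frac12$;
\item[(B2)] $\lambda^6\neq1$, that is, $d_0d_1/\Pi\notin\{\frac14,\frac34\}$.
\end{enumerate}

\begin{thm}[Jin--Zhang]\label{thm.asym}
Under (B1),
\begin{align}
\tau_1(F^2,P)=\frac18\Big(\frac1{R_0}+\frac1{R_1}
-\frac LD\Big(\frac{d_1}{d_0}R_0''+\frac{d_0}{d_1}R_1''\Big)\Big). \label{tau1.asym}
\end{align}
Under (B1) and (B2),
\begin{align}
\tau_2(F^2,P)=\frac{\sgn K}{\sqrt\Delta}\Big(&\frac{3\sN}{512\Pi^2\Gamma}
+\frac{\sP_0(R_0'')^2+\sP_1(R_1'')^2}{1536d_0^2d_1^2D^2\Gamma}
+\frac{\sQ R_0''R_1''}{768D^2\Gamma}\nonumber\\
&-\frac{\sS_0R_1R_0''+\sS_1R_0R_1''}{768\Pi d_0d_1D\Gamma}
-\frac{\sT_0d_1R_0^{(4)}+\sT_1d_0R_1^{(4)}}{192d_0d_1D}\Big), \label{tau2.asym}
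\end{align}
where
\begin{align*}
\sN={}&8L^4(R_0^2+R_1^2)-16L^3(R_0^3+2R_0^2R_1+2R_0R_1^2+R_1^3)\\
&+8L^2(R_0+R_1)^2(R_0^2+4R_0R_1+R_1^2)\\
&-8LR_0R_1(2R_0^3+7R_0^2R_1+7R_0R_1^2+2R_1^3)+7R_0^2R_1^2(R_0+R_1)^2,\\
\sP_0={}&L^2d_1^4\big(48R_0^3(R_1-2L)+R_0^2(216L^2-216R_1L+31R_1^2)\\
&\qquad\quad-72LR_0d_1(R_1-2L)+24L^2d_1^2\big),\\
\sQ={}&-L^2R_0R_1\big(32L^2+17R_0R_1-32L(R_0+R_1)\big),\\
\sS_0={}&Ld_1^2\big(3R_0^3(9R_1-16L)+3R_0^2(56L^2-56R_1L+9R_1^2)\\
&\qquad\quad-80LR_0(2L^2-3R_1L+R_1^2)+40L^2d_1^2\big),\\
\sT_0={}&L^2R_0d_1^2,
\end{align*}
and $\sP_1,\sS_1,\sT_1$ are obtained by exchanging the indices $0$ and $1$.
\end{thm}

The factor $\sgn K$ is the sign $(-1)^k$ of \cite{JZ}: it is $1$ if $L<\min\{R_0,R_1\}$
and $-1$ if $L>\max\{R_0,R_1\}$. Our proof also allows one of the radii to be negative.

\subsection{A common formula}\label{sec.common}
Under (A1) or (B1), both $d_0d_1$ and $LD$ have the sign of $\Pi$, so $\Delta>0$. Also
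$K\neq0$, since $K=0$ would give $\Delta=-L^2d_0^2$. A dilation of the table by a factor
$c$ multiplies $ds\wedge du$ by $c$, and hence $\tau_k$ by $c^{-k}$. The right-hand sides
of \eqref{tau1.sym}--\eqref{tau2.asym} scale in the same way, while $\Delta/K^2$ is
multiplied by $c^2$. From now on we therefore choose the unit of length so that
\begin{align}
\Delta=K^2. \label{unit}
\end{align}
Put $z_j=Ld_{1-j}/K$ and $w_j=d_jD/K$. Then
\begin{align}
z_0+z_1=L,\qquad z_j+w_j=R_j,\qquad z_jw_j=1. \label{zw}
\end{align}
Thus $z_j=\cot\alpha_j$ and $w_j=\tan\alpha_j$ for some
$\alpha_j\in(-\frac\pi2,\frac\pi2)$. Set $\omega=\alpha_0+\alpha_1$ and
\begin{gather}
\kappa_j=\frac1{R_j},\qquad \sigma_j=\sin^2\alpha_j,\qquad
n_j=z_j^2R_j''=\frac{Ld_{1-j}}{d_jD}R_j'',\qquad e_j=n_j+3\kappa_j, \label{def.n}\\
\Lambda_j=6w_jn_j^2+(22\sigma_j-16)n_j+(45\sigma_j-18)\kappa_j-R_jz_j^3R_j^{(4)}.
\label{def.Lambda}
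\end{gather}
Let $m=1$ in the setting of Theorem~\ref{thm.sym} and $m=2$ in that of
Theorem~\ref{thm.asym}. Sums over $j$ run over $0\le j<m$, and $e=(e_j)\in\bR^m$. For
$k=2,4$ define a symmetric $m\times m$ matrix by
\begin{align}
M_k=\cot\frac{k\omega}2\quad(m=1),\qquad
M_k=\frac1{\sin k\omega}\begin{bmatrix}\cos k\omega&1\\1&\cos k\omega\end{bmatrix}
\quad(m=2). \label{def.M}
\end{align}

\begin{thm}\label{thm.common}
With the normalization \eqref{unit}, and under the respective nonresonance assumptions of
Theorems~\ref{thm.sym} and~\ref{thm.asym},
\begin{align}
8\,\tau_1(F^m,P)&=\sum_j(\kappa_j-n_j), \label{tau1}\\
192\,\tau_2(F^m,P)&=e\cdot\big(4M_2+\tfrac12M_4\big)e+\sum_j\Lambda_j. \label{tau2}
\end{align}
\end{thm}

The idea is to let the reflections act on oriented lines. Free flight then disappears, and
each reflection depends on one arc only. If the origin is placed at distance $z_j$ from the
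vertex of $\gamma_j$, the linear parts of both reflections are rotations in the same
coordinates. Each reflection then enters $\tau_1$ and $\tau_2$ only through its angle of
rotation and four Fourier coefficients of a Hamiltonian.

The tools are known, and we reprove what we need of them. The generating function in
\S\ref{sec.lines} is due to Bialy and Mironov \cite{BM17,BM22}. Wang and Zhang \cite{WZ}
used it, in the same form as here, near a symmetric orbit of period two, to study
Treschev's formally linearizable billiard \cite{Tre13}. Our origin, unit of length and
angles $\alpha_j$ are the beam waist, Rayleigh range and Gouy phases of the theory of laser
resonators \cite{KL66}. The treatment of symplectic maps by Lie transformations follows
Dragt and Finn \cite{DF76}; see \cite{JPBTS} for its use in optical cavities.

In \S\ref{sec.prelim} we recall Lie transformations and the coordinates on the space of
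lines. In \S\ref{sec.one} we find the Hamiltonian of one reflection.
Theorem~\ref{thm.common} is proved in \S\ref{sec.BNF}, and in \S\ref{sec.geom} we deduce
Theorems~\ref{thm.sym} and~\ref{thm.asym} from it by substitution.

\section{Preliminaries}\label{sec.prelim}

\subsection{Lie transformations}
On the plane with area form $d\xi\wedge d\eta$ we use the clockwise polar coordinates
$(\xi,\eta)=(r\cos t,-r\sin t)$, and we denote by $\cR_\alpha$ the clockwise rotation
$t\mapsto t+\alpha$. The Poisson bracket is
\[
\{A,B\}=A_\xi B_\eta-A_\eta B_\xi=\frac1r(A_tB_r-A_rB_t).
\]
All Hamiltonians below are smooth, even and $O(r^4)$. For such a function $A$, let
$A_{[d]}$ be the part of degree $d$ of its Taylor series, and let $\av A$ be the mean of
the \emph{sextic part} $A_{[6]}$ over the unit circle. Let $\phi_A$ be the time-one map of
the vector field $Z_A=(A_\eta,-A_\xi)$. For maps, juxtaposition means composition, and
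$\equiv$ means equality up to $O(r^7)$. We use three standard rules.
\begin{enumerate}
\item[(L1)] $\phi_A\cR_\alpha=\cR_\alpha\phi_{A\circ\cR_\alpha}$.
\item[(L2)] $\phi_A\phi_B\equiv\phi_{A+B+\frac12\{A,B\}}$.
\item[(L3)] If $A_\mu$, $0\le\mu\le1$, is a time-dependent Hamiltonian whose quartic part
does not depend on the time $\mu$, then its time-one map is $\equiv\phi_A$, where
$A=\int_0^1A_\mu\,d\mu$.
\end{enumerate}
Rule (L1) holds because rotations are symplectic. In (L3), two Picard iterations show that
both maps are $\equiv\mathrm{id}+Z_A+\frac12Z_A'Z_A$, the prime denoting the Jacobian
matrix. The same expansion gives (L2), since $Z_A'Z_B-Z_B'Z_A=Z_{\{A,B\}}$.

\begin{remark}
Because $a$ and $b$ are even, all our maps and changes of coordinates are odd, as they are
in \cite{JZ}. Resonances of odd order then affect neither the existence nor the uniqueness
of \eqref{BNF}. Existence is proved in \S\ref{sec.BNF}. For uniqueness, suppose that
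$\lambda^k\ne1$ for $k=2,4,\dots,2N+2$, and that an odd symplectic map $g$ conjugates two
normal forms up to $O(r^{2N+2})$. Up to $O(r^{2N+3})$, the even function $|g|^2$ is
invariant under the first normal form. It is therefore radial to that order, as one sees
from its lowest nonradial term, and it equals $r^2$ by preservation of area. Averaging the
angular part of the conjugacy equation over circles now shows that the two functions
$\Theta$ agree.
\end{remark}

\subsection{Reflection of oriented lines}\label{sec.lines}
By \eqref{zw} we may move the origin along the axis so that the vertices of $\gamma_0$ and
$\gamma_1$ become $(-z_0,0)$ and $(z_1,0)$. Let $v(\varphi)=(\cos\varphi,\sin\varphi)$. To
the oriented line through a point $p$ with direction $v(\varphi)$, where $\varphi$ is near
a multiple of $\pi$, we assign the coordinates
\[
x=\varphi \bmod\pi\quad(\text{taken near }0),\qquad y=p\cdot v'(\varphi).
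\]
For the ray leaving $p=\gamma_j(s)$ at the angle $\vartheta$ we have
$dx=d\vartheta+ds/R_j(s)$ and $dy=-\sin\vartheta\,ds-(p\cdot v)\,dx$. Hence
$dx\wedge dy=ds\wedge du$. Let $T_j$ be the reflection in $\gamma_j$, written in these
coordinates. Then $F^2$ is symplectically conjugate to $T_0T_1$, and so to $T_1T_0$. In the
symmetric case the origin is the center of the table and the half-turn preserves $(x,y)$,
so $F$ is symplectically conjugate to $T_0=T_1$.

Fix one arc and drop its index. Parametrize it by its outer normal $v(\Psi)$, and let
$\psi=\Psi\bmod\pi$. In terms of the support function $h(\psi)=\gamma\cdot v(\Psi)$ we have
\begin{align}
\gamma=h\,v(\Psi)+h'\,v'(\Psi),\qquad h+h''=\frac{ds}{d\psi}=R(s),\qquad h(0)=z.
\label{support}
\end{align}
A ray arriving at this point with direction $v(\Psi-\delta)$ leaves it with direction
$-v(\Psi+\delta)$. Therefore $T(x,y)=(X,Y)$, where
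\[
x=\psi-\delta,\quad X=\psi+\delta,\quad
y=h'\cos\delta+h\sin\delta,\quad Y=-h'\cos\delta+h\sin\delta.
\]
In other words, $T$ has the generating function
\begin{align}
S(x,X)=2h(\psi)\cos\delta,\qquad y=S_x,\quad Y=-S_X. \label{gen}
\end{align}

\section{The Hamiltonian of a Single Reflection}\label{sec.one}

We keep one arc fixed. The following consequences of \eqref{zw} will be used freely:
\[
R\cos^2\alpha=z,\qquad \kappa w=\sigma,\qquad w\cos^2\alpha=z\sigma=\kappa,\qquad
\sin2\alpha=2\kappa.
\]
By \eqref{support}, $h''(0)=R-z=w$. Hence
\[
S=2z+S_{[2]}+V,\qquad S_{[2]}=w\psi^2-z\delta^2,
\]
where $V$ is even and vanishes to fourth order. We regard $V$ as a function either of
$(x,X)$ or of the variables $(\xi,\eta)$ defined by
\[
\psi=\xi\cos\alpha,\qquad \delta=\eta\sin\alpha.
\]

\begin{pro}\label{pro.H}
We have $T\equiv\cR_\alpha\phi_H\cR_\alpha$, where
$H=V-\frac14\big(wV_\xi^2-zV_\eta^2\big)$.
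\end{pro}

\begin{proof}
For $0\le\mu\le1$ let $T^\mu$ be the map generated, as in \eqref{gen}, by $S_{[2]}+\mu V$.
It is defined near the origin because $\partial_x\partial_XS_{[2]}=R/2\ne0$, and $T^1=T$.
For $\mu=0$ we have $y=w\psi+z\delta$ and $Y=-w\psi+z\delta$, that is,
\[
(x,y)=\cR_{-\alpha}(\xi,\eta),\qquad (X,Y)=\cR_\alpha(\xi,\eta).
\]
So $T^0=\cR_{2\alpha}$. The Hamilton--Jacobi identity
$Y\,dX-V\,d\mu=y\,dx-d(S_{[2]}+\mu V)$ shows that the curves $\mu\mapsto T^\mu(x,y)$ are
the trajectories of the Hamiltonian $V(x,X)$, with $x$ expressed through $(X,Y,\mu)$.
Solving $-Y=\partial_XS_{[2]}+\mu V_X$ gives $x=x^0-2\mu\kappa V_X+O(r^5)$, where
$x^0(X,Y)$ is the solution for $\mu=0$. The Hamiltonian is therefore
\[
V-2\mu\kappa V_xV_X+O(r^8),
\]
evaluated at $(x^0,X)$, that is, at $(\xi,\eta)=\cR_{-\alpha}(X,Y)$. Since
$4\kappa V_xV_X=\kappa(V_\psi^2-V_\delta^2)=wV_\xi^2-zV_\eta^2$, its mean over $\mu$ is
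$H\circ\cR_{-\alpha}+O(r^8)$. By (L3) and (L1),
$T\equiv\phi_{H\circ\cR_{-\alpha}}\cR_{2\alpha}=\cR_\alpha\phi_H\cR_\alpha$.
\end{proof}

Only $H_{[4]}$ and the number $\av H$ will be needed.

\begin{pro}\label{pro.coef}
In the notation of \eqref{def.n},
\begin{gather}
H_{[4]}=r^4\Big(\frac{n-\kappa}{32}+\frac{e-2\sin2\alpha}{24}\cos2t
+\frac{e-\sin4\alpha}{96}\cos4t\Big), \label{H4}\\
-1152\av H=6wn^2+(1-18\sigma+8\sigma^2)n-(1-9\sigma+24\sigma^2-32\sigma^3)\kappa
-Rz^3R^{(4)}. \label{H6}
\end{gather}
\end{pro}

\begin{proof}
Write $h_i=h^{(i)}(0)$. By \eqref{support}, $s=R\psi+\frac16R^2R''\psi^3+O(\psi^5)$.
Inserting this into $h+h''=R(s)$ gives $w+h_4=R^2R''$ and
$h_4+h_6=R^4R^{(4)}+4R^3(R'')^2$. Thus
\begin{align}
h_4\cos^4\alpha=n-\kappa+\kappa\sigma,\qquad
(h_4+h_6)\cos^6\alpha=Rz^3R^{(4)}+4wn^2. \label{h46}
\end{align}
From \eqref{gen} we now get
\begin{align}
12V_{[4]}=h_4\psi^4-6w\psi^2\delta^2+z\delta^4
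=(n-\kappa)\xi^4+\kappa\sigma(\xi^4-6\xi^2\eta^2+\eta^4). \label{V4}
\end{align}
The last bracket is $r^4\cos4t$, and $8\xi^4=r^4(3+4\cos2t+\cos4t)$. This proves
\eqref{H4}, because $H_{[4]}=V_{[4]}$, $n-\kappa=e-2\sin2\alpha$ and
$n-\kappa+8\kappa\sigma=e-\sin4\alpha$.

Next, $360V_{[6]}=h_6\psi^6-15h_4\psi^4\delta^2+15w\psi^2\delta^4-z\delta^6$. On the unit
circle $\xi^6$ and $\eta^6$ have mean $\frac5{16}$, while $\xi^4\eta^2$ and $\xi^2\eta^4$
have mean $\frac1{16}$. So by \eqref{h46},
\begin{align}
1152\av V&=(h_4+h_6)\cos^6\alpha-(1+2\sigma)h_4\cos^4\alpha+2\kappa\sigma^2\nonumber\\
&=Rz^3R^{(4)}+4wn^2-(1+2\sigma)n+(1+\sigma)\kappa. \label{V6}
\end{align}
By \eqref{V4}, the cubic parts of $3V_\xi$ and $3V_\eta$ are
$r^3\big((n-\kappa)\cos^3t+\kappa\sigma\cos3t\big)$ and $r^3\kappa\sigma\sin3t$. As
$\cos^3t\cos3t$ has mean $\frac18$, we find
\begin{align}
288\av{wV_\xi^2-zV_\eta^2}
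&=10w(n-\kappa)^2+8\sigma^2(n-\kappa)+16\kappa\sigma^2(2\sigma-1)\nonumber\\
&=10wn^2+(8\sigma^2-20\sigma)n+(10\sigma-24\sigma^2+32\sigma^3)\kappa. \label{VV}
\end{align}
Subtracting \eqref{V6} from \eqref{VV} gives \eqref{H6}.
\end{proof}

\section{Birkhoff Normal Form of a Product of Reflections}\label{sec.BNF}

Conjugate $T_0$ (if $m=1$) or $T_1T_0$ (if $m=2$) by $\cR_{\alpha_0}$. By
\S\ref{sec.lines} and Proposition~\ref{pro.H}, the map $F^m$ is symplectically conjugate,
up to $O(r^7)$, to
\begin{align}
f=\cR_\omega\phi_{H_0}\quad(m=1),\qquad
f=\cR_\omega\phi_{H_1}\cR_\omega\phi_{H_0}\quad(m=2). \label{f}
\end{align}
In particular we may take $\lambda=e^{-im\omega}$. The denominator of $M_k$ in
\eqref{def.M} vanishes exactly when $\lambda^k=1$, so $M_2$ and $M_4$ are defined if
$\lambda^4\neq1$.

\begin{pro}\label{pro.BNF}
Let $f$ be as in \eqref{f}, with
$(H_j)_{[4]}=r^4(c_{0,j}+c_{2,j}\cos2t+c_{4,j}\cos4t)$, and put $c_k=(c_{k,j})_j\in\bR^m$.
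If $\lambda^4\ne1$, then $f$ has a normal form \eqref{BNF} with $N=1$. If also
$\lambda^6\neq1$, it has one with $N=2$. The twist coefficients are
\begin{align}
\tau_1=-4\sum_jc_{0,j},\qquad
\tau_2=6\sum_{k=2,4}k\,c_k\cdot M_kc_k-6\sum_j\av{H_j}. \label{tau.general}
\end{align}
\end{pro}

\begin{proof}
We read $j$ modulo $m$. For $k=2,4$ let $g_k=M_kc_k$. Then
\begin{align}
g_{k,j}\sin kt+c_{k,j}\cos kt
=g_{k,j+1}\sin k(t+\omega)-c_{k,j+1}\cos k(t+\omega). \label{homological}
\end{align}
Indeed, for $m=1$ both sides equal
$c_{k,0}\sin k(t+\frac\omega2)/\sin\frac{k\omega}2$. For $m=2$ they agree at $t=0$ and at
$t=-\omega$ by the definition of $M_k$, and this suffices because $\sin k\omega\ne0$.
Consider the quartic polynomials
\[
E_j=r^4\sum_{k=2,4}c_{k,j}\cos kt,\qquad G_j=r^4\sum_{k=2,4}g_{k,j}\sin kt,\qquad
U_j^\pm=\tfrac12(G_j\pm E_j).
\]
Equation \eqref{homological} says that $U_j^+=U_{j+1}^-\circ\cR_\omega$. By (L1) and (L2),
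\begin{align}
\phi_{U_{j+1}^-}^{-1}\,\cR_\omega\phi_{H_j}\,\phi_{U_j^-}
=\cR_\omega\,\phi_{-U_j^+}\phi_{H_j}\phi_{U_j^-}\equiv\cR_\omega\phi_{\hat H_j},
\label{step}
\end{align}
where
\[
\hat H_j=H_j-E_j+\tfrac12\{H_j,G_j\}-\tfrac14\{E_j,G_j\}.
\]
The quartic part of $\hat H_j$ is $c_{0,j}r^4$. Brackets of different harmonics have mean
zero, and $\{r^4\cos kt,r^4\sin kt\}=-4kr^6$. Hence
\begin{align}
\av{\hat H_j}=\av{H_j}+\tfrac14\av{\{E_j,G_j\}}
=\av{H_j}-\sum_{k=2,4}k\,c_{k,j}g_{k,j}. \label{mean}
\end{align}
The radial quartic parts commute. So composing the $m$ identities \eqref{step} shows that
$f$ is conjugate, up to $O(r^7)$, to $\cR_{m\omega}\phi_{\hat H}$, where
$\hat H=\sum_j\hat H_j\circ\cR_{j\omega}$. We have
\[
\hat H=Ar^4+Br^6+C+O(r^8),\qquad A=\sum_jc_{0,j},\quad B=\sum_j\av{\hat H_j},
\]
where $C$ is a combination of the functions $r^6e^{ikt}$ with $k=\pm2,\pm4,\pm6$. The term
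$C$ changes the map only by $O(r^5)$, so it plays no role for $N=1$. If $\lambda^6\neq1$,
we can solve $W\circ\cR_{m\omega}-W=C$ for a real sextic $W$, harmonic by harmonic. By
(L1) and (L2), conjugation by $\phi_W$ then removes $C$ and keeps $A$ and $B$. Finally,
$\cR_{m\omega}\phi_{Ar^4+Br^6}$ is the clockwise rotation through
$m\omega+4Ar^2+6Br^4$. Thus $\tau_1=-4A$ and $\tau_2=-6B$, and \eqref{mean} gives
\eqref{tau.general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.common}]
We insert \eqref{H4} into \eqref{tau.general}. This gives \eqref{tau1} and, with
$s_k=(\sin k\alpha_j)_j\in\bR^m$,
\[
192\tau_2=4(e-2s_2)\cdot M_2(e-2s_2)+\tfrac12(e-s_4)\cdot M_4(e-s_4)-1152\sum_j\av{H_j}.
\]
Now $M_ks_k=(\cos k\alpha_j)_j$. For $m=1$ this is clear, and for $m=2$ it is the
subtraction formula for $\sin k\alpha_{1-j}=\sin(k\omega-k\alpha_j)$. So the two quadratic
forms add up to $e\cdot(4M_2+\frac12M_4)e$ plus, for each arc, the quantity
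\begin{align*}
16(\sin2\alpha-e)&\cos2\alpha+(\tfrac12\sin4\alpha-e)\cos4\alpha\\
&=-16(n+\kappa)(1-2\sigma)-(n+\kappa+4\kappa\sigma)(1-8\sigma+8\sigma^2)\\
&=(-17+40\sigma-8\sigma^2)n+(-17+36\sigma+24\sigma^2-32\sigma^3)\kappa.
\end{align*}
The sum of this quantity and \eqref{H6} is the number $\Lambda$ of \eqref{def.Lambda}.
This proves \eqref{tau2}.
\end{proof}

\section{Twist Coefficients in Terms of the Geometric Parameters}\label{sec.geom}

By \eqref{def.n}, formula \eqref{tau1} is the same as \eqref{tau1.sym} for $m=1$ and as
\eqref{tau1.asym} for $m=2$. It remains to rewrite \eqref{tau2}.

\subsection{Symmetric billiards}
Here \eqref{unit} reads $L(2R-L)=4$, and we have $z=L/2$, $w=R-L/2$ and
$\cot\omega=(z-w)/2=(L-R)/2$. It follows that
\begin{align*}
8(R-L)\big(4\cot\omega+\tfrac12\cot2\omega\big)&=4-17(R-L)^2=-(17R^2-36RL+18L^2),\\
8\Lambda+8Rz^3R^{(4)}&=24(2R-L)n^2+(48R-88L)\kappa n+(216R-180L)\kappa^2.
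\end{align*}
Since $e^2=n^2+6\kappa n+9\kappa^2$, formula \eqref{tau2} becomes
\begin{align*}
1536(R-L)\tau_2={}&9(7R^2-8RL+2L^2)\kappa^2-2(27R^2-40RL+10L^2)\kappa n\\
&+(31R^2-36RL+6L^2)n^2-8(R-L)Rz^3R^{(4)}.
\end{align*}
This is \eqref{tau2.sym}, because $n=z^2R''$, $z=\sqrt{L/(2R-L)}$ and
$1536=768\sqrt{L(2R-L)}$. Theorem~\ref{thm.sym} is proved. \qed

\begin{example}
As a check, take the minor axis of the ellipse with semi-axes $\cot\alpha$ and
$1/\sin\alpha$. The radius of curvature is $R(1+w^2\sin^2\psi)^{-3/2}$, which gives $e=0$
and $Rz^3R^{(4)}=(12-3\sigma)\kappa$. Theorem~\ref{thm.common} yields $\tau_1=\kappa/2$ and
$\tau_2=\frac3{32}(1+2\sigma)\kappa$. After rescaling to the semi-axes $b=\cos\alpha$ and
$1$, these become $b/2$ and $3b(3-2b^2)/(32\sqrt{1-b^2})$. They are the values that
\cite{JZ} compared with the exact rotation number of the elliptic billiard.
\end{example}

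\subsection{Asymmetric billiards}
We have $w_0w_1=D/L$, and so $\sin^2\omega=\sigma_0\sigma_1(z_0+z_1)^2=LD/\Pi$. Also
$\sin2\alpha_j=2/R_j$ and $\cos2\alpha_j=(2z_j-R_j)/R_j$. Therefore
\[
\cos2\omega=\frac\Gamma\Pi,\qquad \sin2\omega=-\frac{2K}\Pi.
\]
By the double angle formulas, $8K$ times \eqref{tau2} reads
\begin{align}
1536K\tau_2=\frac{\Pi^2}{\Gamma}(e_0-e_1)^2-18\Gamma(e_0^2+e_1^2)-32\Pi e_0e_1
+8K(\Lambda_0+\Lambda_1). \label{tau2.e}
\end{align}
From $Kw_j=d_jD$ and $2K\sigma_j=2d_jD/R_j=K+R_j+\Gamma/R_j$ we get
\[
8K\Lambda_j=48d_jDn_j^2+\Big(88R_j+\frac{88\Gamma}{R_j}-40K\Big)n_j
+180+\frac{180\Gamma}{R_j^2}+\frac{36K}{R_j}-\frac{8\sT_j}{d_jD}R_j^{(4)}.
\]
Now put $e_j=n_j+3/R_j$ in \eqref{tau2.e} and collect powers of $n_0$ and $n_1$:
\begin{align}
1536K\Gamma\tau_2=\frac{9\hat\sN}{\Pi^2}+2\hat\sQ n_0n_1
+\sum_j\Big(\hat\sP_jn_j^2-\frac{2\hat\sS_j}{R_j}n_j
-\frac{8\Gamma\sT_j}{d_jD}R_j^{(4)}\Big), \label{tau2.n}
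\end{align}
where
\begin{align*}
\hat\sN&=\Pi^2(R_0-R_1)^2+2\Gamma^2(R_0^2+R_1^2)+4\Pi\Gamma\big(K(R_0+R_1)+2\Pi\big),\\
\hat\sQ&=-\Pi(\Pi+16\Gamma),\\
\hat\sP_j&=\Pi^2+\Gamma(48d_jD-18\Gamma),\\
\hat\sS_j&=3\Pi R_j(R_j-R_{1-j})+\Gamma(10\Gamma+4R_j^2+20R_jK).
\end{align*}
Recall that $K=(\sgn K)\sqrt\Delta$ and $n_j=Ld_{1-j}R_j''/(d_jD)$. By the symmetry between
the indices, \eqref{tau2.n} agrees term by term with \eqref{tau2.asym} provided that
\[
\sN=\hat\sN,\qquad \sQ=L^2\hat\sQ,\qquad \sP_0=L^2d_1^4\hat\sP_0,\qquad
\sS_0=Ld_1^2\hat\sS_0.
\]

For the first two identities let $\Sigma=R_0+R_1$, so that $\Gamma=2L^2-2L\Sigma+\Pi$ and
$K=\Sigma-2L$. The identity for $\sQ$ is then immediate. Moreover,
\begin{align*}
\Gamma^2&=4L^4-8L^3\Sigma+4L^2(\Sigma^2+\Pi)-4L\Sigma\Pi+\Pi^2,\\
\Gamma(K\Sigma+2\Pi)&=-4L^3\Sigma+L^2(6\Sigma^2+4\Pi)-L\Sigma(2\Sigma^2+6\Pi)
+\Pi(\Sigma^2+2\Pi).
\end{align*}
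Multiplying these by $2(\Sigma^2-2\Pi)$ and $4\Pi$, and adding $\Pi^2(\Sigma^2-4\Pi)$, we
obtain
\begin{align*}
\hat\sN={}&8L^4(\Sigma^2-2\Pi)-16L^3\Sigma(\Sigma^2-\Pi)+8L^2\Sigma^2(\Sigma^2+2\Pi)\\
&-8L\Pi\Sigma(2\Sigma^2+\Pi)+7\Pi^2\Sigma^2=\sN.
\end{align*}

For the other two identities let $p=R_1-2L$ and $q=Ld_1$. Then $\Gamma=R_0p-2q$,
$K=R_0+p$, $d_0D=R_0^2+R_0p-q$ and $p^2=R_1^2-4q$. Hence
\begin{align*}
\hat\sP_0&=R_0^2R_1^2+(R_0p-2q)(48R_0^2+30R_0p-12q)\\
&=48R_0^3p+R_0^2(31R_1^2-216q)-72R_0pq+24q^2,\\
\hat\sS_0&=3R_0^3R_1-3R_0^2R_1^2+(R_0p-2q)(24R_0^2+30R_0p-20q)\\
&=R_0^3(27R_1-48L)+R_0^2(27R_1^2-168q)-80R_0pq+40q^2.
\end{align*}
These are the large brackets in the definitions of $\sP_0$ and $\sS_0$.
Theorem~\ref{thm.asym} is proved. \qed

\end{document}
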